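\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{\textbf{Divisible load scheduling with start-up times:\\ strong NP-hardness and efficient approximation schemes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the distribution of a divisible load over a heterogeneous network in which every message takes a start-up time plus a time proportional to its size. The makespan is to be minimized. On a star the problem has been known to be NP-hard in the ordinary sense, and approximation schemes have been known only for special cases. We prove that it is NP-hard in the strong sense and has no fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. This holds for one installment per worker as well as for any number of installments, and even if all workers must be used. We then give $(1+\eps)$-approximation algorithms that run in time $2^{\poly(1/\eps)}$ times a polynomial in the input length, for stars with any number of installments and for arbitrary trees with one installment.
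\end{abstract}

\textbf{Keywords:} scheduling, divisible loads, start-up times, computational complexity, approximation schemes

\section{Introduction}

A divisible load is a computation whose data can be cut into parts of any size and processed independently. Searching large files and processing measurements or images are typical examples. The monographs of Bharadwaj et al.~\cite{BGMR96} and Drozdowski~\cite{D09} describe the theory and its applications. In its basic problem a master sends parts of the load to workers, one message at a time, so that the computation ends as early as possible.

If the duration of a message is proportional to its size and each worker receives one message, then the solution is classical~\cite{BGMR96,BCLRY05}. The workers are served in non-increasing order of bandwidth and finish together. However, this linear model rewards the use of arbitrarily many workers and arbitrarily small messages. B{\l}a\.zewicz and Drozdowski~\cite{BD97} study the \emph{affine} model, in which each message also pays a start-up time. One must then select the workers, order the messages and choose their sizes. Beaumont et al.~\cite{BCLRY05} survey the solved cases and the open problems of this model on stars and trees.

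Legrand, Yang and Casanova~\cite{LYC05} and Yang et al.~\cite{YCDLL07} show that the affine problem on a star is NP-hard. The reduction is from \textsc{Partition}, so it does not exclude a pseudopolynomial algorithm, and \cite{YCDLL07} gives such an algorithm for a special case. Berli\'nska~\cite{B10} gives fully polynomial-time approximation schemes (FPTAS) for the case of infinite bandwidth, where a message costs its start-up time only. Strong NP-hardness on a star is known when the workers have limited memory~\cite{BLMR05}. Drozdowski and Shakhlevich~\cite{DS21} study further extensions, with processor costs and availability windows.

When a worker may receive several messages, called installments, Beaumont, Legrand and Robert~\cite{BLR03} give a periodic schedule that is asymptotically optimal as the load grows on a fixed network. Other algorithms and heuristics are surveyed in~\cite{YCDLL07}.

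To our knowledge two questions about the affine model itself have remained open: whether it has a pseudopolynomial algorithm on a star, and how well it can be approximated. We answer both. The problem is strongly NP-hard and has no FPTAS unless $\mathrm{P}=\mathrm{NP}$, whatever the number of installments (Theorem~\ref{thm:hard}). On the other hand it has an efficient polynomial-time approximation scheme (EPTAS), again for any number of installments (Theorem~\ref{thm:star}). With one installment there is an EPTAS on all trees, of unbounded depth and degree (Theorem~\ref{thm:tree}).

Section~\ref{sec:problem} defines the problems, and Section~\ref{sec:obs} collects two simple observations. Section~\ref{sec:hard} proves the hardness result. Sections~\ref{sec:star} and~\ref{sec:tree} give the schemes for stars and for trees. Section~\ref{sec:end} closes with open problems.

\section{Problem formulation}\label{sec:problem}

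We are given a rooted tree with $n\ge2$ nodes. At time $0$ the root holds a load of size $V>0$. A node $v$ computes $x$ units of load in time $A_vx$, where $A_v>0$. We allow $A_v=\infty$ for nodes that do not compute, provided that some node does. A message with $x>0$ units from the parent of $v$ to $v$ takes time
\[S_v+C_vx,\qquad S_v,C_v\ge0 .\]
All finite data are rational. A node sends one message at a time, without preemption, and it can compute while it communicates. The contents of a message become available when the whole message has arrived. No results are returned. The \emph{makespan} is the time at which the whole load has been computed.

We consider two problems of minimizing the makespan.
\begin{itemize}
\item In $\mathrm{DLS}(r)$, where $r\in\{1,2,\ldots\}\cup\{\infty\}$, the tree is a star. Its root is the \emph{master} and its leaves are the \emph{workers}. Each worker receives at most $r$ messages, and the order of the messages is arbitrary.
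\item In \textrm{Tree-DLS} the tree is arbitrary. Each node other than the root receives at most one message, which contains the load of its whole subtree.
\end{itemize}
In $\mathrm{DLS}(r)$ we assume that all workers compute and the master does not. This loses no generality, because a computing master is equivalent to an extra worker with $S=C=0$. We write $\OPT$ for the infimum of the makespans; it need not be attained if $r=\infty$ and some start-up times vanish. The length of the input is denoted by $|I|$.

As an example, take $r=1$ and two workers with $(S_1,C_1,A_1)=(1,0,4)$ and $(S_2,C_2,A_2)=(0,1,4)$. By a time $T\ge2$ the order $1,2$ processes $(9T-9)/20$ units and the order $2,1$ processes $(8T-5)/20$ units. The first order is better for $T>4$ and the second for $T<4$. Thus the best order depends on how much time is left. Our reduction exploits this dependence.

\section{Simple observations about schedules}\label{sec:obs}

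\begin{observation}\label{obs:scale}
Decreasing the amounts computed by the nodes does not increase the makespan. Multiplying all amounts by $c\ge1$ multiplies the makespan by at most $c$.
\end{observation}
\begin{proof}
In the first case shorten the messages and keep all starting times. In the second case multiply all starting times by $c$ and use $S_v+C_vcx\le c(S_v+C_vx)$.
\end{proof}

Our algorithms follow the dual approximation approach of Hochbaum and Shmoys~\cite{HS87}. A \emph{$c$-test} is an algorithm for instances with $V=1$ that returns a schedule of makespan at most $c$ whenever a schedule of makespan at most $1$ exists.

\begin{observation}\label{obs:test}
For both problems and $\eps\in(0,1]$, a schedule of makespan at most $c(1+\eps)\OPT$ can be found with $O(\eps^{-1}\log n)$ calls to a $c$-test.
\end{observation}
\begin{proof}
Let $U$ be the least time needed to send the whole load to a single node and compute it there. In any schedule some node computes at least $V/n$ units. Both the time to deliver them and the time to compute them are lower bounds on the makespan. Hence $U/(2n)\le\OPT\le U$.

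Consider each value $T=U(1+\eps)^j$, $j\in\mathbb{Z}$, between $U/(2n)$ and $(1+\eps)U$. Change the units of time and load so that $T=V=1$ and run the test. One of these values satisfies $\OPT<T\le(1+\eps)\OPT$, so the best schedule returned is as required.
\end{proof}

\section{DLS is NP-hard in the strong sense}\label{sec:hard}

We reduce from \textsc{3-Partition}, which is strongly NP-complete~\cite{GJ79}. Its input consists of positive integers $a_1,\ldots,a_{3m}$ and $B$ with $\sum_ja_j=mB$ and $B/4<a_j<B/2$. The question is whether the integers $a_j$ can be split into $m$ groups of sum $B$ each.

We first build an \emph{ideal} instance with real data. Put
\begin{equation}\label{eq:par}
\Theta=\frac1{100},\qquad h=\frac{\Theta}{mB},\qquad \delta=\frac{h^2}{16m^2},\qquad \gamma=\frac{\delta h^2}{16}=m^2\delta^2 .
\end{equation}
There are $N=4m+1$ workers, and $b_i=1/A_i$ denotes the speed of worker $i$.
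\begin{itemize}
\item For $j=1,\ldots,3m$ let $\theta_j=ha_j$. The \emph{item} $j$ is a worker with speed $b_j=\frac52(e^{\theta_j}-1)$, with $C=\frac25$ and with $S=\frac25b_j$.
\item For $k=1,\ldots,m$ let $t_k=kBh$. The \emph{marker} $k$ is a worker with speed $\delta$, with $C=\frac37$ and with $S=\delta D_k$, where
\[D_k=\tfrac37-\tfrac2{21}\,e^{\Theta-2t_k}.\]
\item The \emph{sink} is a worker with $S=0$, $C=1$ and $A=0$. The value $A=0$ is used in the ideal instance only.
\end{itemize}
Since $\sum_j\theta_j=\Theta$ and $0<t_k\le\Theta$, we have
\begin{equation}\label{eq:bounds}
b_j\le2.6\,\theta_j,\qquad 0.33\le D_k\le0.34,\qquad \sum_{i\ne\text{sink}}b_i<0.03 .
\end{equation}
Let $W$ be the supremum of the loads that this instance can process by time $1$ with any number of messages.

The proof has four steps. Lemma~\ref{lem:tight} shows that $W$ is determined by a sequence of distinct workers. Lemma~\ref{lem:formula} shows that the items alone are indifferent to their order. Lemma~\ref{lem:gap} shows that marker $k$ is most useful when the items before it have $a_j$'s summing to $kB$. The markers thus play the part of the enforcers of~\cite{GJ79}, although they are held in place only by the objective. Lemma~\ref{lem:round} passes to integer data.

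Let $\sigma=(i_1,\ldots,i_p)$ be a sequence of distinct items and markers. The \emph{tight schedule} of $\sigma$ sends one message to each of them, in this order, from time $0$ and without idle time. The sizes are chosen so that each of these workers finishes exactly at time $1$. The rest of the interval $[0,1]$ is used for one message to the sink.

This schedule is well defined. If $\tau\in[0.97,1]$ time units are left before the message to $i$, then its size is $(\tau-S_i)/(A_i+C_i)\in(0,b_i]$ and its duration is at most $b_i$. By induction and~\eqref{eq:bounds}, at least $0.97$ time units are always left.

The next lemma is a form of the classical principle that workers should finish together~\cite{BGMR96,BCLRY05}.

\begin{lemma}\label{lem:tight}
Some tight schedule processes the load $W$.
\end{lemma}
\begin{proof}
Take a schedule of makespan at most $1$ in which worker $i$ receives $x_i$ units in $n_i$ messages. The load of the sink is at most the time not used for other messages. Hence the total load is at most
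\[1+\sum_{i\ne\text{sink}}\bigl((1-C_i)x_i-n_iS_i\bigr).\]
We have $x_i\le b_i$. Moreover $(1-C_i)b_i<2S_i$, because $\frac35<\frac45$ and $\frac47<0.66$. So all terms with $n_i\ge2$ are negative. Let $i_1,\ldots,i_p$ be the items and markers with $n_i=1$, in the order of their messages. The total load is at most
\[\Phi=1+\sum_{l=1}^p\bigl((1-C_{i_l})x_{i_l}-S_{i_l}\bigr),\]
and the amounts satisfy
\begin{equation}\label{eq:lp}
\sum_{l=1}^{q}(S_{i_l}+C_{i_l}x_{i_l})+A_{i_q}x_{i_q}\le1,\qquad q=1,\ldots,p .
\end{equation}

Now maximize $\Phi$ over all sequences and all $x\ge0$ satisfying~\eqref{eq:lp}. The maximum is attained by some sequence at a vertex $x$ of its polytope. No coordinate of $x$ is $0$, since deleting that worker would preserve~\eqref{eq:lp} and increase $\Phi$. Therefore all $p$ inequalities~\eqref{eq:lp} are equalities. They describe a tight schedule, and its load is $\Phi$.
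\end{proof}

For a set $J$ of items let $\theta(J)=\sum_{j\in J}\theta_j$ and
\[W_0(J)=4-3e^{-\theta(J)}-\sum_{j\in J}b_j .\]

\begin{lemma}\label{lem:formula}
Consider a tight schedule with item set $J$. For each of its markers $k$, let $s_k$ be the sum of $\theta_j$ over the items that precede $k$, and let $\tau_k$ be the time left after the message to $k$. Put $\lambda_k=\frac52-\frac32e^{s_k-\theta(J)}$. Then the load of the schedule is
\begin{equation}\label{eq:load}
W_0(J)+\delta\sum_k\Bigl(\tau_k\bigl(1-\tfrac37\lambda_k\bigr)-D_k\lambda_k\Bigr),
\end{equation}
where the sum is over its markers. Moreover $1\le\lambda_k\le1.015$ and
\begin{equation}\label{eq:tau}
2e^{-s_k}-1-m\delta\le\tau_k\le2e^{-s_k}-1 .
\end{equation}
\end{lemma}
\begin{proof}
We follow the quantity $u=1+(\text{time left})$, which starts at $2$. Let $u^-$ and $u^+$ be its values before and after the message to an item $j$. The item finishes at time $1$, so it receives $x_j=b_j(u^+-1)$ units. Its message lasts $u^--u^+=\frac25b_j+\frac25x_j=\frac25b_ju^+$. Thus
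\[u^+=e^{-\theta_j}u^-\qquad\text{and}\qquad x_j=\tfrac52(u^--u^+)-b_j .\]
A marker $k$ receives $\delta\tau_k$ units and decreases $u$ by $p_k=\delta(D_k+\frac37\tau_k)\in[0,\delta]$. Consequently
\[1+\tau_k=2e^{-s_k}-\sum_lp_le^{s_l-s_k},\]
where $l$ runs over $k$ and the markers before it. This gives~\eqref{eq:tau}.

In the same way, the value of $u$ just before the message to the sink is
\[u^*=2e^{-\theta(J)}-\sum_kp_ke^{s_k-\theta(J)} .\]
The messages to the items last $2-u^*-\sum_kp_k$ in total, and the sink receives $u^*-1$ units. Hence the load is
\[\tfrac52\Bigl(2-u^*-\sum_kp_k\Bigr)-\sum_{j\in J}b_j+\sum_k\delta\tau_k+u^*-1
=W_0(J)+\sum_k(\delta\tau_k-\lambda_kp_k),\]
which is~\eqref{eq:load}. The bounds on $\lambda_k$ follow from $-\Theta\le s_k-\theta(J)\le0$.
\end{proof}

Let $J^*$ be the set of all items. Put $\lambda(s)=\frac52-\frac32e^{s-\Theta}$ and
\[g_k(s)=(2e^{-s}-1)\bigl(1-\tfrac37\lambda(s)\bigr)-D_k\lambda(s),\qquad
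W^*=W_0(J^*)+\delta\sum_{k=1}^mg_k(t_k).\]

\begin{lemma}\label{lem:gap}
If the \textsc{3-Partition} instance has a solution, then some tight schedule uses all workers and has load at least $W^*-\gamma$. Otherwise $W\le W^*-2\gamma$.
\end{lemma}
\begin{proof}
We have $1-\frac37\lambda(s)=-\frac1{14}+\frac9{14}e^{s-\Theta}$ and $\frac32D_ke^{s-\Theta}=\frac9{14}e^{s-\Theta}-\frac17e^{s-2t_k}$. Substitution gives
\[g_k(s)=\tfrac97e^{-\Theta}+\tfrac1{14}-\tfrac52D_k-\tfrac17\bigl(e^{-s}+e^{s-2t_k}\bigr).\]
Therefore
\begin{equation}\label{eq:cosh}
g_k(t_k)-g_k(s)=\tfrac27e^{-t_k}\bigl(\cosh(s-t_k)-1\bigr)\ge\tfrac18(s-t_k)^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:pos}
g_k(t_k)\ge g_k(\Theta)\ge0.98\cdot\tfrac47-0.34>\tfrac15 .
\end{equation}
If $J=J^*$, then $\lambda_k=\lambda(s_k)$. Since $0\le1-\frac37\lambda_k\le1$, inequality~\eqref{eq:tau} then shows that the term of marker $k$ in~\eqref{eq:load} lies between $\delta g_k(s_k)-m\delta^2$ and $\delta g_k(s_k)$.

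Suppose that a solution exists. List its groups of items one after another and put marker $k$ right after the $k$-th group. Then $s_k=t_k$ for all $k$, so the load is at least $W^*-m^2\delta^2=W^*-\gamma$.

Suppose now that no solution exists. By Lemma~\ref{lem:tight} it suffices to bound the load of a tight schedule. There are three cases.

\emph{An item is missing.} For every set $J$ of items and $j\notin J$,
\[W_0(J\cup\{j\})-W_0(J)\ge3e^{-\Theta}\theta_j-2.6\,\theta_j\ge0.3h .\]
Each marker contributes at most $\delta$ to~\eqref{eq:load}. So the load is at most $W_0(J^*)-0.3h+m\delta$, which is at most $W^*-2\gamma$ by~\eqref{eq:par} and~\eqref{eq:pos}.

\emph{All items are present and a marker is missing.} By~\eqref{eq:cosh} and~\eqref{eq:pos} the load is at most $W^*-\delta/5\le W^*-2\gamma$.

\emph{All workers are present.} If $s_k=t_k$ held for all $k$, then the markers would cut the items into $m$ groups of sum $B$. Hence $s_k\ne t_k$ for some $k$. Both numbers are multiples of $h$, so by~\eqref{eq:cosh} the load is at most $W^*-\delta h^2/8=W^*-2\gamma$.
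\end{proof}

\begin{lemma}\label{lem:round}
In time polynomial in $mB$ one can construct a star instance and a deadline $T$, all of whose numbers are positive integers bounded by a polynomial in $mB$, with the following properties. If the \textsc{3-Partition} instance has a solution, then some schedule sends exactly one message to every worker and has makespan at most $T$. Otherwise every schedule, with any number of messages, has makespan greater than $(1+\gamma/8)T$.
\end{lemma}
\begin{proof}
Let $\Lambda=35\lceil(N+2)/\gamma\rceil$, which is polynomially bounded in $mB$. All $C_i$ are multiples of $1/\Lambda$. Increase every $S_i$ and $A_i$, including those of the sink, by at most $2/\Lambda$ so that it becomes a positive multiple of $1/\Lambda$. Choose a multiple $V$ of $1/\Lambda$ with
\[W^*-\tfrac32\gamma\le V\le W^*-\gamma .\]
Since $1\le W_0(J^*)\le1.03$ and $0<g_k(t_k)\le1$, we have $0<V<2$. The ideal data are polynomially bounded, and these choices need only approximations of them and of $W^*$ to within $1/(4\Lambda)$. So the choices can be made in polynomial time. Put $T=1+2(N+2)/\Lambda$, and note that $T\le1+\gamma/16$.

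Suppose that a solution exists. Take the schedule of Lemma~\ref{lem:gap} and scale its amounts down to the total $V$. With the rounded data each message ends at most $2N/\Lambda$ later, and each computation is at most $4/\Lambda$ longer. The makespan is thus at most $T$.

Suppose that no solution exists, and that the rounded instance processes $V$ by time $1+\Delta$, where $\Delta\ge0$. The ideal instance can do the same. In its schedule remove the load that items and markers compute after time $1$, and the load transmitted to the sink after time $1$. By~\eqref{eq:bounds} at most $2\Delta$ units are removed, and the rest is processed by time $1$. Lemma~\ref{lem:gap} gives $V-2\Delta\le W^*-2\gamma$, that is, $\Delta\ge\gamma/4$. Finally, $1+\gamma/4>(1+\gamma/8)T$.

It remains to change the units. Multiplying all loads by $\Lambda$ and all times by $\Lambda^2$ multiplies $V$, $C_i$ and $A_i$ by $\Lambda$, and $S_i$ and $T$ by $\Lambda^2$. All data become positive integers.
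\end{proof}

An FPTAS run with $\eps=\gamma/8$ would distinguish the two cases of Lemma~\ref{lem:round} in time polynomial in $mB$. We have therefore proved the following.

\begin{theorem}\label{thm:hard}
For every $r\in\{1,2,\ldots\}\cup\{\infty\}$ the problem $\mathrm{DLS}(r)$ is strongly NP-hard, and it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$. This holds even if the $C_i$ take only three values, and whether or not every worker is required to receive a message.
\end{theorem}

In particular, for $r=1$ it is strongly NP-hard just to find the best order of a given set of workers.

\section{An EPTAS for stars with any number of installments}\label{sec:star}

By Observation~\ref{obs:test} it suffices to give a $(1+O(\eps))$-test. Let $V=1$ and $\eps=1/K$ for an integer $K\ge2$, and put $q=K(K+1)$. We cut $[0,1]$ into $K$ slots and describe a schedule by the loads delivered in each slot. The slots used by a few workers are guessed, and the rest is left to a linear program.

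Call a worker $i$ \emph{eligible} if $S_i\le1$, $C_i\le q$ and $A_i\le q$. The \emph{type} of an eligible worker is
\[\bigl(\lfloor2qK^2S_i\rfloor,\ \lfloor KC_i\rfloor,\ \lfloor KA_i\rfloor\bigr).\]
Choose $q$ workers of each type, or all of them if there are fewer, and call them \emph{representatives}. Their number is bounded by a polynomial in $K$.

A \emph{plan} of worker $i$ is a set $R_i\subseteq\{1,\ldots,K\}$ with $|R_i|\le r$, together with amounts $x_{i1},\ldots,x_{iK}\ge0$ that vanish outside $R_i$ and satisfy
\begin{align}
A_i\sum_{l\ge k}x_{il}&\le1-(k-2)\eps&&\text{for }k=1,\ldots,K,\label{eq:work}\\
\sum_lx_{il}&\le1/q&&\text{if $i$ is not a representative.}\label{eq:small}
\end{align}
A family of plans, one for each worker, \emph{fits} if
\begin{equation}\label{eq:port}
\sum_i\ \sum_{l\in R_i,\ l\le k}(S_i+C_ix_{il})\le(k+2)\eps\qquad\text{for }k=1,\ldots,K .
\end{equation}
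Its load is $\sum_{i,l}x_{il}$.

\begin{lemma}\label{lem:toplans}
If a schedule of makespan at most $1$ exists, then some family of plans fits and has load $1$.
\end{lemma}
\begin{proof}
The first slot is $[0,\eps]$, and slot $k\ge2$ is $((k-1)\eps,k\eps]$. Let $R_i$ be the set of slots in which messages to $i$ end, and let $x_{ik}$ be the total size of those ending in slot $k$. Then $|R_i|\le r$. Inequality~\eqref{eq:port} holds with $k\eps$ on the right, and~\eqref{eq:work} holds with $1-(k-1)\eps$ on the right.

Call a worker \emph{heavy} if it receives more than $1/q$ units. There are fewer than $q$ heavy workers, and all of them are eligible. If a heavy worker is not a representative, then its type has $q$ representatives. So we can pair all such workers with distinct representatives that have the same type and are not heavy. Exchange the sets $R_i$ and the amounts within each pair. Now~\eqref{eq:small} holds.

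At most $2qK$ start-up terms in~\eqref{eq:port} have changed, each by less than $1/(2qK^2)$. Every unit of load has had its $C_i$ and $A_i$ changed by less than $\eps$, and the total load is $1$. Thus the left side of~\eqref{eq:port} has grown by at most $2\eps$, and that of~\eqref{eq:work} by at most $\eps$.
\end{proof}

The next proof counts the positive coordinates of a vertex, as in Lenstra, Shmoys and Tardos~\cite{LST90}.

\begin{lemma}\label{lem:findplans}
If some family of plans fits and has load $1$, then a family that fits and has load between $1-\eps$ and $1$ can be found in time $2^{\poly(K)}\poly(|I|)$.
\end{lemma}
\begin{proof}
Try all $2^{\poly(K)}$ choices of the sets $R_i$ of the representatives. For a given choice, a representative is \emph{allowed} only its chosen set, and any other worker is allowed every set $R$ with $|R|\le r$. For each worker $i$ and allowed set $R$ introduce variables $y_{iR}\ge0$ and $z_{iRl}\ge0$, $l\in R$. Require that $z_{iR}$ satisfy~\eqref{eq:work} and~\eqref{eq:small} with the right sides multiplied by $y_{iR}$. Require further that
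\begin{equation}\label{eq:global}
\begin{gathered}
\sum_Ry_{iR}=1\ \text{ for all }i,\qquad \sum_{i,R,l}z_{iRl}=1,\\
\sum_{i,R}\ \sum_{l\in R,\ l\le k}(S_iy_{iR}+C_iz_{iRl})\le(k+2)\eps\ \text{ for all }k .
\end{gathered}
\end{equation}
By assumption this linear system is feasible for some choice. Take a solution. If $y_{iR}=0$, then $z_{iR}=0$ because $A_i>0$, and we discard the pair $(i,R)$. Otherwise $R$ and $x_{iR}=z_{iR}/y_{iR}$ form a plan of $i$.

Fix these plans and substitute $z_{iR}=y_{iR}x_{iR}$ into~\eqref{eq:global}. We obtain a nonempty polytope in the variables $y\ge0$, with one equation per worker and $K+1$ further constraints. Compute a vertex. The number of its positive coordinates exceeds the number of workers by at most $K+1$, and every worker has at least one. Hence at most $K+1$ workers have more than one. None of them is a representative, so by~\eqref{eq:small} they carry at most $(K+1)/q=\eps$ units together. Give them the empty plan, and give every other worker its plan with $y_{iR}=1$.
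\end{proof}

\begin{theorem}\label{thm:star}
For every $r\in\{1,2,\ldots\}\cup\{\infty\}$, which may be part of the input, a schedule for $\mathrm{DLS}(r)$ with makespan at most $(1+\eps)\OPT$ can be found in time $2^{\poly(1/\eps)}\poly(|I|)$.
\end{theorem}
\begin{proof}
Suppose that makespan $1$ is feasible, and take the family given by Lemmas~\ref{lem:toplans} and~\ref{lem:findplans}. Send the positive amounts $x_{ik}$ without idle time, in non-decreasing order of $k$. By~\eqref{eq:port} the amount $x_{ik}$ arrives by time $(k+2)\eps$. By~\eqref{eq:work} worker $i$ finishes by time
\[\max_k\Bigl((k+2)\eps+A_i\sum_{l\ge k}x_{il}\Bigr)\le1+4\eps .\]
Observation~\ref{obs:scale} restores the load to $1$ with makespan at most $(1+4\eps)/(1-\eps)$. This is a $(1+O(\eps))$-test. The theorem follows from Observation~\ref{obs:test} after $\eps$ is divided by a constant.
\end{proof}

\section{An EPTAS for trees}\label{sec:tree}

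The scheme for stars cannot simply be applied at every node of a tree, since its additive errors would accumulate with the depth. We instead round the arrival times geometrically, so that the error on an edge is proportional to the time spent on that edge. An additive error of order $\eps/\log n$ remains, but it will be paid on at most $\log_2n$ edges of any path.

Again let $V=1$ and $\eps=1/K$ with $K\ge2$. Put
\[L=\lceil\log_2n\rceil,\qquad\beta=\eps/L,\qquad d_0=0,\qquad d_k=\beta(1+\eps)^{k-1}\quad(k=1,\ldots,H),\]
where $H$ is the least index with $d_H\ge1$. Thus $H=O(K\log(KL))$.

\subsection{Choosing the messages of one node}

Consider the following auxiliary problem. We are given disjoint lists of \emph{options}. An option has a class $k\in\{1,\ldots,H\}$, a length in $[0,d_k]$ and a non-negative profit. A \emph{selection} takes at most one option from each list. It is \emph{$c$-feasible} if, for every $k$, its options of classes at most $k$ have total length at most $cd_k$.

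The next lemma uses the rounding of Shmoys and Tardos~\cite{ST93}. Guessing over few size classes is familiar from the multiple knapsack scheme of Chekuri and Khanna~\cite{CK05}, and Faenza, Segev and Zhang~\cite{FSZ23} combine geometric intervals with this rounding for a related sequencing problem.

\begin{lemma}\label{lem:select}
One can find a $(1+5\eps)$-feasible selection whose profit is at least that of every $1$-feasible selection, in time $2^{\poly(K)}n$ times a polynomial in the length of the lists.
\end{lemma}
\begin{proof}
We will twice use the bound
\begin{equation}\label{eq:geo}
\sum_{l\le k}\eps^2d_l\le\eps(1+\eps)d_k\le2\eps d_k .
\end{equation}
An option of class $k$ is \emph{short} if its length is at most $\eps^2d_k$, and \emph{long} otherwise. Round the length of a long option up to $j\eps^3d_k$ with an integer $j\le K^3$, and call $(k,j)$ its \emph{kind}. This multiplies the length by at most $1+\eps$.

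A \emph{pattern} consists of a number $n_{kj}\in\{0,\ldots,K^2\}$ for each kind and a capacity $c_k\in\{0,\eps^2d_k,2\eps^2d_k,\ldots,d_k\}$ for each class, such that
\begin{equation}\label{eq:pattern}
\sum_{l\le k}\Bigl(c_l+\sum_jn_{lj}\,j\eps^3d_l\Bigr)\le(1+3\eps)d_k\qquad\text{for all }k .
\end{equation}
A $1$-feasible selection defines a pattern: count its long options of each kind, and round up the total length of its short options in each class. Inequality~\eqref{eq:pattern} then follows from~\eqref{eq:geo}.

There are at most $(K^2+1)^{(K^3+1)H}\le(KL)^a$ patterns, where $a=\poly(K)$. Since $a\log_2L\le a^2+(\log_2L)^2/4\le a^2+L$ and $2^L\le2n$, this number is at most $2^{\poly(K)}n$.

For each pattern solve the following linear program. Each option has a non-negative weight, and the weighted profit is maximized. The total weight is at most $1$ in each list and at most $n_{kj}$ in each kind. The weighted length of the short options of class $k$ is at most $c_k$. Keep the pattern with the best value. That value is at least the profit of every $1$-feasible selection.

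It remains to round the weights. In each class, sort the short options by non-increasing length and pour their weights in this order into bins of capacity $1$, splitting a weight when a bin becomes full. Form a bipartite multigraph with the lists on one side and the bins and kinds on the other. Each long option joins its list to its kind, and each piece of a short option joins its list to its bin. Lists and bins have capacity $1$, and kind $(k,j)$ has capacity $n_{kj}$. The weights form a fractional matching with these capacities. The polytope of such matchings is integral, so an integral matching of at least the same profit can be found in polynomial time. It defines a selection.

In class $k$, the option chosen in the first bin has length at most $\eps^2d_k$. An option chosen in a later bin is no longer than the weighted length of the preceding bin, which is full. So the chosen short options have total length at most $c_k+\eps^2d_k$. By~\eqref{eq:pattern} and~\eqref{eq:geo} the selection is $(1+5\eps)$-feasible.
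\end{proof}

\subsection{The dynamic program}

Let $\nu=\eps/n$ and $G=\{0,\nu,2\nu,\ldots,1\}$. We write $\lceil\cdot\rceil_\nu$ and $\lfloor\cdot\rfloor_\nu$ for rounding to multiples of $\nu$. For a node $v$ and $t\in G$, let $F^*(v,t)$ be the largest load in $G$ that the subtree of $v$ can process in time $t$, if the load starts at $v$ and every node computes a multiple of $\nu$.

We compute values $F(v,t)\in G$ from the leaves upwards. Given $v$ and $t$, form one list for each child $u$ of $v$. For a class $k$ and a positive $x\in G$ put
\[p=S_u+C_ux\qquad\text{and}\qquad\ell=\max\{d_{k-1},p\}.\]
The list of $u$ contains an option of class $k$, length $p$ and profit $x$ if
\begin{equation}\label{eq:option}
p\le d_k,\qquad\ell\le t,\qquad x\le F\bigl(u,\lceil t-\ell\rceil_\nu\bigr).
\end{equation}
Let $X$ be the profit of the selection found by Lemma~\ref{lem:select}, with $X=0$ for a leaf. Set
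\[F(v,t)=\min\bigl\{1,\ \lfloor t/A_v\rfloor_\nu+X\bigr\}.\]

\begin{lemma}\label{lem:dominates}
$F(v,t)\ge F^*(v,t)$ for all $v$ and $t\in G$.
\end{lemma}
\begin{proof}
We use induction from the leaves. Take a schedule that attains $F^*(v,t)$. Suppose that its message to a child $u$ has size $x$ and ends at time $e\le t$. Let $k\ge1$ be the least index with $e\le d_k$. Then $p\le\ell\le e$, and the subtree of $u$ processes $x$ units in time $t-e\le\lceil t-\ell\rceil_\nu$. By induction~\eqref{eq:option} holds, so the message is an option.

The messages of classes at most $k$ are sent one at a time within $[0,d_k]$. Hence the messages form a $1$-feasible selection, and their total size is at most $X$. The node $v$ itself computes at most $\lfloor t/A_v\rfloor_\nu$ units.
\end{proof}

We use the heavy paths of Sleator and Tarjan~\cite{ST83}. At each inner node call the edge to one child with a largest subtree \emph{heavy}, and call the other edges \emph{light}. Let $h_v$ be the height of the subtree of $v$, and let $l_v$ be the largest number of light edges on a path down from $v$. A light edge at least halves the size of the subtree, so $l_v\le L$. Put $\rho=(1+\eps)(1+5\eps)$.

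\begin{lemma}\label{lem:realize}
The subtree of $v$ can process $F(v,t)$ units in time $\rho(t+\nu h_v+\beta l_v)$. Such a schedule can be read off the selections.
\end{lemma}
\begin{proof}
We again use induction from the leaves. The node $v$ computes $\lfloor t/A_v\rfloor_\nu$ units by time $t$. It sends the selected messages from time $0$, without idle time and in non-decreasing order of class. The message on the heavy edge, if there is one, comes first within its class.

Consider the message to a child $u$, with its values $k$, $x$, $p$ and $\ell$.
\begin{itemize}
\item If $k\ge2$, then it ends by time $(1+5\eps)d_k=\rho d_{k-1}\le\rho\ell$.
\item If $k=1$ and the edge is heavy, then it ends at time $p=\ell$.
\item If $k=1$ and the edge is light, then it ends by time $(1+5\eps)d_1\le\rho\beta$.
\end{itemize}
So it ends by time $\rho(\ell+\beta\chi)$, where $\chi=1$ for a light edge and $\chi=0$ for a heavy one. By~\eqref{eq:option}, induction and Observation~\ref{obs:scale}, the subtree of $u$ needs at most $\rho(t-\ell+\nu+\nu h_u+\beta l_u)$ further time units for its $x$ units of load. As $h_u+1\le h_v$ and $l_u+\chi\le l_v$, it finishes within the claimed time. If the total load exceeds $1$, we decrease it to $1$.
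\end{proof}

\begin{theorem}\label{thm:tree}
A schedule for \textup{Tree-DLS} with makespan at most $(1+\eps)\OPT$ can be found in time $2^{\poly(1/\eps)}\poly(|I|)$.
\end{theorem}
\begin{proof}
Suppose that makespan $1$ is feasible. Rounding the amount of each node down to a multiple of $\nu$ loses at most $n\nu=\eps$ units. So $F(\text{root},1)\ge1-\eps$ by Lemma~\ref{lem:dominates}. By Lemma~\ref{lem:realize} this load can be processed in time $\rho(1+\nu n+\beta L)=\rho(1+2\eps)$. By Observation~\ref{obs:scale} the whole load can be processed in time $\rho(1+2\eps)/(1-\eps)=1+O(\eps)$.

The table has $O(n^2K)$ entries. Each requires one application of Lemma~\ref{lem:select} to $O(n^2KH)$ options. We thus have a $(1+O(\eps))$-test with the stated running time. Observation~\ref{obs:test} completes the proof after $\eps$ is divided by a constant.
\end{proof}

\section{Conclusions and open problems}\label{sec:end}

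We have shown that start-up times alone make divisible load scheduling on a heterogeneous star strongly NP-hard. On stars with any number of installments, and on trees with one installment, the makespan problem has an EPTAS, and it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$.

Our schemes do not cover trees with several installments per edge. A node then receives its load over time, and it is not clear how to describe these arrivals concisely. We do not know whether an approximation scheme exists even on a path.

The reduction needs many different start-up times and computing speeds. It would be interesting to know whether the problem remains strongly NP-hard when all start-up times are equal, or when all workers compute at the same speed.

\end{document}
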